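# A short proof of stability and regularity for reflexive Weyl polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcroix and Hultgren proved that a reflexive Weyl polytope is optimal transport stable, and that the real Monge–Ampère equations on its boundary and on the boundary of its dual have regular solutions. We give a short direct proof of the whole theorem. It uses no structure theory of Weyl polytopes, no existence theorem for Monge–Ampère equations on reflexive polytopes, and no stratification of the boundary. The main observation is that, in a stable transport problem, a finite $c$-subdifferential is a single point.

## 1. The theorem

Let $M$ be a lattice of rank $d+1\ge 2$ with dual lattice $N$. Let $W\subset GL(M)$ be a finite group generated by reflections. We use a $W$-invariant inner product $\langle\cdot,\cdot\rangle$ to identify $M_{\mathbb R}$ and $N_{\mathbb R}$ with one Euclidean space $E$. A *chamber* is the closure of a component of the complement of the reflecting hyperplanes.

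Let $V=Wm\subset M$ be an orbit, and put
$$\Delta=\operatorname{conv}V,\qquad \Delta^\vee=\{y\in E:\langle v,y\rangle\le1\text{ for all }v\in V\}.$$
The points of $V$ lie on a sphere, so they are the vertices of $\Delta$. We assume that $\Delta$ is a *reflexive Weyl polytope*: $0$ is interior to $\Delta$, and the vertices of $\Delta^\vee$ lie in $N$.

The letters $u,v$ always denote vertices of $\Delta$, and $n$ a vertex of $\Delta^\vee$. The boundaries $A=\partial\Delta$ and $B=\partial\Delta^\vee$ are made of the facets
$$\sigma_n=\{x\in\Delta:\langle x,n\rangle=1\},\qquad \tau_v=\{y\in\Delta^\vee:\langle v,y\rangle=1\}.$$
The *star* of a vertex is the union of the facets containing it.

Let $\mu_M$ and $\nu_N$ be the surface measures on $A$ and $B$, normalised on $\sigma_n$ and $\tau_v$ by the lattices $M\cap n^\perp$ and $N\cap v^\perp$. Put $\kappa=\nu_N(B)/\mu_M(A)$. This normalising constant is explicit in [AH] and implicit in [DH].

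A transport plan $\gamma$ on $A\times B$ is *optimal* if it maximises $\int\langle x,y\rangle\,d\gamma$ among plans with the same marginals. The polytope $\Delta$ is *optimal transport stable* if some optimal plan from $\kappa\mu_M$ to $\nu_N$ is supported in
$$S=\bigcup_v \operatorname{Star}(v)\times\tau_v=\bigcup_{\langle v,n\rangle=1}\sigma_n\times\tau_v .$$
The second expression is symmetric in $\Delta$ and $\Delta^\vee$.

To state the regularity, define the cones and *cells*
$$K_v=\{z\in E:\langle v,z\rangle\ge\langle u,z\rangle\text{ for all }u\in V\},\qquad U_v=A\cap K_v .$$
Note that $B\cap K_v=\tau_v$. Let $U_v^\circ=A\setminus\bigcup_{u\ne v}U_u$, and let $\sigma_n^\circ,\tau_v^\circ$ be the open facets.

Write $\pi_v:E\to E/\mathbb Rv$ and $\pi_n:E\to E/\mathbb Rn$ for the projections. Lebesgue measure $|\cdot|$ on these quotients is normalised by $M/\mathbb Zv$ and $N/\mathbb Zn$. By Lemma 3 below, $\pi_v$ maps $U_v$ bijectively onto a convex polytope $P_v$, and so gives coordinates on $U_v$.

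**Theorem** (Delcroix–Hultgren [DH]).

**(a)** *Let $\mu$ and $\nu$ be any $W$-invariant finite measures of equal mass on $A$ and $B$. Every optimal plan from $\mu$ to $\nu$ is supported in*
$$\bigcup_{C\text{ chamber}}\bigl(C\cap\operatorname{Star}(v_C)\bigr)\times\bigl(C\cap\tau_{v_C}\bigr),$$
*where $v_C$ is the vertex of $\Delta$ in $C$. In particular, $\Delta$ is optimal transport stable.*

**(b)** *The optimal plan from $\kappa\mu_M$ to $\nu_N$ is unique. It is induced by a homeomorphism $T:A\to B$, and both $T$ and $T^{-1}$ are Hölder continuous.*

**(c)** *There are convex functions $\Phi,\Psi:E\to\mathbb R$ with $\overline{\partial\Phi(E)}=\Delta^\vee$ and $\overline{\partial\Psi(E)}=\Delta$, and an $\alpha>0$, with the following property. Each of the functions*
$$\Phi|_{\sigma_n},\qquad \Psi|_{\tau_v},\qquad f_{v,n}=\bigl(\Phi-\langle\cdot,n\rangle\bigr)\circ(\pi_v|_{U_v})^{-1}\quad(\text{for }\langle v,n\rangle=1)$$
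*is $C^{1,\alpha}$ on its closed domain, and is smooth and strictly convex in the interior. In lattice coordinates their Hessian determinants are $\kappa$, $\kappa^{-1}$ and $\kappa$ respectively.*

**(d)** *The complement $\Sigma$ in $A$ of the open sets $\sigma_n^\circ$ and $U_v^\circ$ is a finite union of polytopes of dimension at most $d-2$.*

Thus $\Phi$ and $\Psi$ solve the two Monge–Ampère equations. The solution $\Phi$ is smooth, with a global $C^{1,\alpha}$ bound, in finitely many charts that cover $A$ outside a piecewise affine set of codimension two. The solution $\Psi$ has the same regularity on the open facets of $B$.

## 2. Previous work and what is new

Li [L1] introduced real Monge–Ampère equations on the boundary of a simplex in his work on the SYZ conjecture for the Fermat family. Hultgren, Jonsson, Mazzon and McCleerey [HJMM] solved the symmetric equation variationally. Li [L2] treated reflexive polytopes satisfying $\langle v,n\rangle\neq0$ for all $v,n$.

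Andreasson and Hultgren [AH] proved that solvability is equivalent to stability, and that the solution on the boundary is unique up to a constant. They also proved smoothness for the simplex and the cube. For the simplex, [AHJMM] obtained the global $C^{1,\alpha}$ bound and the Hölder homeomorphism.

The proof in [DH] is the only one I know for general Weyl polytopes. Besides standard transport theory and Caffarelli's Euclidean regularity theorems, it has three specialised inputs. The contribution of this note is a proof that needs none of them.

1. **The structure of $\Delta^\vee$.** To locate the chambers relative to the faces, [DH] uses Montagard and Rittatore's description of $\Delta^\vee$ by parabolic subgroups and fundamental coweights [MR]. Here this is replaced by the few lines of Lemma 2, which also give (d).

2. **Regularity across the walls between cells.** For this, [DH] appeals to the arguments of [AH] and [AHJMM]. The argument in [AHJMM, §3] is written for the simplex. It stratifies both boundaries by barycentric coordinates and matches the strata through their stabilisers. Here it is replaced by Step 3, a short convexity argument that does not involve the group. This is the main new step.

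3. **The existence theorem [AH, Theorem 1].** Its proof develops compatible tropical charts and controls multivalued $c$-gradients in them. We construct the homeomorphism $T$ first. Both Monge–Ampère equations then follow by a change of variables.

Several ideas are retained from earlier work. The reduction of a cell to a Euclidean transport problem comes from [AH, AHJMM, DH]. Invariant potentials are used for the simplex in [HJMM, AHJMM], and in general transport problems in [Mo]. Projection along a vertex appears in [Ni] and [AH, §§2–3]. Lemma 1 is classical. We prove everything we use from these sources.

## 3. Standard tools

We quote four general results, all of which also underlie the original proof.

**(T1) Chambers** [Hu, §1.12]. Every $W$-orbit meets every chamber in exactly one point.

**(T2) Kantorovich duality** [Sa, Chapter 1]. Let $\mu,\nu$ be finite measures of equal mass on compact sets $A,B\subset E$. Optimal plans exist. There are continuous functions $\varphi$ on $A$ and $\psi$ on $B$ such that $\varphi(x)+\psi(y)\ge\langle x,y\rangle$ and $\int\varphi\,d\mu+\int\psi\,d\nu$ equals the optimal value.

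**(T3) Caffarelli's boundary theorem** [C2, C3]; see also [JS, §3]. Let $P,Q\subset\mathbb R^d$ be compact convex sets with nonempty interior. Let $f$ be a continuous convex function on $P$ whose gradient pushes the uniform probability measure on $P$ to that on $Q$. Then $f$ is strictly convex and $C^{1,\alpha}$ on $P$, boundary included, for some $\alpha>0$.

**(T4) Interior regularity** [C1; F, Chapters 3–4]. Let $h$ be a strictly convex $C^1$ function on an open convex subset of $\mathbb R^d$. Suppose that $|\nabla h(G)|=c|G|$ for all Borel sets $G$, where $c>0$ is constant. Then $h$ is smooth and $\det D^2h=c$.

## 4. The cells

**Lemma 1.** *Two points $x,y\in E$ lie in a common chamber if and only if $\langle wx,y\rangle\le\langle x,y\rangle$ for all $w\in W$.*

*Proof.* Assume the inequalities. For a reflection $s\in W$ with unit normal $a$,
$$2\langle x,a\rangle\langle y,a\rangle=\langle x-sx,y\rangle\ge0 .$$
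So if a closed half-space bounded by $a^\perp$ contains $x+y$, it contains both $x$ and $y$. Hence any chamber containing $x+y$ contains $x$ and $y$.

Conversely, let $x,y$ lie in a chamber $C$. By continuity we may assume that $y$ is interior to $C$. Let $x'$ maximise $\langle\cdot,y\rangle$ on $Wx$. By the first part, $x'$ shares a chamber with $y$, so $x'\in C$. By (T1), $x'=x$. ∎

In particular, $K_v$ is the union of the chambers containing $v$.

**Lemma 2.** *Every face of $\Delta$ that meets $U_v$ contains $v$. In particular, $U_v\subset\operatorname{Star}(v)$.*

*Proof.* Let $x\in U_v$, and let $C$ be a chamber containing $x$ and $v$. Write the smallest face containing $x$ as $F=\{z\in\Delta:\langle z,y\rangle=1\}$ with $y\in B$. Choose $w\in W$ with $wy\in C$. By Lemma 1,
$$\langle x,wy\rangle\ge\langle wx,wy\rangle=1 .$$
So $x\in wF$. Hence $F\subset wF$, and $F=wF$ because these faces have the same dimension. Finally, $wy\in B\cap K_v=\tau_v$, which says that $v\in wF=F$. ∎

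**Proof of (d).** The set $\Sigma$ is the union of the polytopes $R\cap K_u\cap K_v$, where $R$ is a $(d-1)$-dimensional face of $\Delta$ and $u\neq v$. If such a polytope is nonempty, then $v\in R$ by Lemma 2. The polytope lies in the hyperplane $(v-u)^\perp$, which misses $v$ because $\langle v,v-u\rangle=\frac12|v-u|^2>0$. So its dimension is less than that of $R$. ∎

**Lemma 3.**

1. *The map $\pi_v$ is injective on $\operatorname{Star}(v)$, and $|\pi_v(G)|=\mu_M(G)$ for Borel $G\subset\operatorname{Star}(v)$. The same holds for $\pi_n$, $\operatorname{Star}(n)$ and $\nu_N$.*
2. *The set $P_v=\pi_v(U_v)$ is a $d$-dimensional convex polytope, and $\pi_v:U_v\to P_v$ is bi-Lipschitz.*

*Proof.* (1) Let $x\in\sigma_n$ with $\langle v,n\rangle=1$. Then $\langle x+tv,n\rangle>1$ for $t>0$, so $x$ is the last point of $\Delta$ on the oriented line $x+\mathbb Rv$. This gives injectivity. Since $M=\mathbb Zv\oplus(M\cap n^\perp)$, the map $\pi_v|_{\sigma_n}$ preserves lattice volume. The dual statement has the same proof.

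(2) The convex cone $K_v$ contains $v$. So a point of $\Delta\cap K_v$ that moves in the direction $v$ stays in $K_v$, and it eventually meets $A$. Therefore $P_v=\pi_v(\Delta\cap K_v)$, the projection of a full-dimensional convex polytope. By (1) and Lemma 2, $\pi_v$ is injective on the compact set $U_v$. Its inverse is continuous and piecewise affine on the convex set $P_v$, hence Lipschitz. ∎

## 5. Proof of (a), (b) and (c)

### Step 1. Stability

Let $\mu,\nu$ be $W$-invariant, and take $\varphi,\psi$ from (T2). Averaging over $W$ preserves both of their properties, so we may take them to be $W$-invariant. Every optimal plan integrates the nonnegative function $\varphi(x)+\psi(y)-\langle x,y\rangle$ to zero. It is therefore supported in the closed set
$$\Gamma=\{(x,y)\in A\times B:\varphi(x)+\psi(y)=\langle x,y\rangle\}.$$
Call $x$ and $y$ *partners* if $(x,y)\in\Gamma$. For partners $x,y$ and any $w\in W$,
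$$\langle wx,y\rangle\le\varphi(wx)+\psi(y)=\varphi(x)+\psi(y)=\langle x,y\rangle .$$
By Lemma 1, $x$ and $y$ lie in a common chamber $C$. With $v=v_C$ we have $C\subset K_v$, so $x\in U_v\subset\operatorname{Star}(v)$ and $y\in\tau_v$. This proves **(a)**, and shows that
$$\Gamma\subset\bigcup_v U_v\times\tau_v\subset S. \tag{1}$$

From now on, let $\mu=\kappa\mu_M$ and $\nu=\nu_N$, and let $\gamma$ be an optimal plan. Its support is compact and projects onto $A$ and onto $B$, so every point has a partner. Hence the convex functions
$$\Phi(z)=\max_{y\in B}\bigl(\langle z,y\rangle-\psi(y)\bigr),\qquad \Psi(z)=\max_{x\in A}\bigl(\langle x,z\rangle-\varphi(x)\bigr)$$
on $E$ extend $\varphi$ and $\psi$.

The function $\Phi$ differs from the support function of $\Delta^\vee$ by a bounded amount. So $\Phi-\langle\cdot,y\rangle$ attains a minimum when $y$ is interior to $\Delta^\vee$, and is unbounded below when $y\notin\Delta^\vee$. Thus $\overline{\partial\Phi(E)}=\Delta^\vee$. Likewise $\overline{\partial\Psi(E)}=\Delta$.

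### Step 2. One cell

For $u\ne v$, the overlaps $U_u\cap U_v$ and $\tau_u\cap\tau_v$ lie in $(u-v)^\perp$. No facet lies in a hyperplane through $0$, so these overlaps are null sets. By (1), the restriction of $\gamma$ to $U_v\times\tau_v$ therefore has marginals $\mu|_{U_v}$ and $\nu|_{\tau_v}$.

Fix a vertex $n$ of $\tau_v$. On $U_v\times\tau_v$ use the coordinates
$$p=\pi_v(x)\in P_v,\qquad q=y-n\in Q:=\tau_v-n .$$
They lie in the dual spaces $E/\mathbb Rv$ and $v^\perp$, which carry the dual lattices $M/\mathbb Zv$ and $N\cap v^\perp$. Put $f(p)=\varphi(x)-\langle x,n\rangle$, so that $f=f_{v,n}$, and put $g(q)=\psi(y)$. Then
$$f(p)+g(q)-\langle p,q\rangle=\varphi(x)+\psi(y)-\langle x,y\rangle\ge0. \tag{2}$$

By Lemma 3, the restricted plan becomes a coupling of $\kappa$ times Lebesgue measure on $P_v$ with Lebesgue measure on $Q$. Equality holds in (2) on its support, which projects onto both $P_v$ and $Q$. Hence
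$$f(p)=\max_{q\in Q}\bigl(\langle p,q\rangle-g(q)\bigr),\qquad g(q)=\max_{p\in P_v}\bigl(\langle p,q\rangle-f(p)\bigr). \tag{3}$$
So $f$ and $g$ are convex. At interior points of differentiability, the maximisers in (3) are $\nabla f(p)$ and $\nabla g(q)$. Thus $\nabla f$ and $\nabla g$ push the two marginals to each other.

By (T3), $f$ and $g$ are strictly convex and $C^{1,\alpha}$ up to the boundary. Strict convexity makes the maximisers in (3) unique at every point. By continuity, they equal $\nabla f(p)$ and $\nabla g(q)$ on the boundary as well. Using Lemma 3(2), we conclude:

> $\Gamma\cap(U_v\times\tau_v)$ is the graph of a bijection $T_v:U_v\to\tau_v$, and both $T_v$ and $T_v^{-1}$ are Hölder continuous.

By (1), every point of $A$ or $B$ therefore has at most $|V|$ partners.

### Step 3. A point with finitely many partners has only one

Let $y,y'$ be partners of $x\in A$, labelled so that $\langle x,y'\rangle\ge\langle x,y\rangle$. Since $(x,y)\in S$, there are vertices $v,n$ with
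$$\langle x,n\rangle=\langle v,n\rangle=\langle v,y\rangle=1 .$$
Consider the convex set
$$D=\{z\in E:\langle x-x',z\rangle\ge\varphi(x)-\varphi(x')\text{ for all }x'\in A\}.$$
It consists of the $z$ for which $x$ attains the maximum defining $\Psi(z)$. So $D\cap B$ is the finite set of partners of $x$. Also $D+\mathbb R_{\ge0}\,n\subset D$, because $\langle x-x',n\rangle\ge0$ for all $x'\in A$.

Each point of the segment $[y,y']\subset D\cap\Delta^\vee$ can thus be moved in the direction $n$, within $D$, until it meets $B$. So the segment $\pi_n([y,y'])$ lies in the finite set $\pi_n(D\cap B)$, and must be a point. That is, $y'-y=tn$ for some $t\in\mathbb R$. Pairing with $x$ and with $v$ gives
$$0\le\langle x,y'-y\rangle=t=\langle v,y'-y\rangle=\langle v,y'\rangle-1\le0 .$$
Hence $y=y'$.

This argument is symmetric in $\Delta$ and $\Delta^\vee$, so each point of $B$ also has exactly one partner. Therefore $\Gamma$ is the graph of a bijection $T:A\to B$ extending every $T_v$. Every optimal plan is supported on this graph. So the optimal plan is unique, and $T_*\mu=\nu$.

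Any two points $x,x'\in A$ are joined by a path in $A$ of length at most a constant times $|x-x'|$, because $A$ is bi-Lipschitz to a sphere. The closed cells cover this path. So it contains a chain from $x$ to $x'$ with at most $|V|$ steps, in which consecutive points share a cell. Adding the Hölder estimates for the maps $T_v$ shows that $T$ is Hölder. The same argument on $B$ applies to $T^{-1}$. This proves **(b)**.

### Step 4. The Monge–Ampère equations

By the definition of $\Phi$, the vector $T(x)$ is a subgradient of $\Phi$ at $x\in A$. The facet $\sigma_n$ is parallel to $n^\perp$, whose dual space is $E/\mathbb Rn$, and the lattices $M\cap n^\perp$ and $N/\mathbb Zn$ are dual. So $\pi_n\circ T$ is a continuous selection of subgradients of $\Phi|_{\sigma_n}$. A convex function with such a selection is differentiable, and therefore
$$\nabla(\Phi|_{\sigma_n})=\pi_n\circ T .$$
By (b), $\Phi|_{\sigma_n}$ is $C^{1,\alpha}$ up to the boundary.

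A point of $\sigma_n^\circ$ lies in no other facet, so $\Gamma\subset S$ gives $T(\sigma_n^\circ)\subset\operatorname{Star}(n)$. By Lemma 3(1), the gradient $\pi_n\circ T$ is injective on $\sigma_n^\circ$, so $\Phi$ is strictly convex there. By the same lemma, for Borel $G\subset\sigma_n^\circ$,
$$|\nabla(\Phi|_{\sigma_n})(G)|=|\pi_n(T(G))|=\nu_N(T(G))=\kappa\,\mu_M(G).$$
By (T4), $\Phi|_{\sigma_n^\circ}$ is smooth with Hessian determinant $\kappa$.

Exchanging $\Delta$ with $\Delta^\vee$ and $T$ with $T^{-1}$ gives the same conclusions for $\Psi|_{\tau_v}$, with constant $\kappa^{-1}$.

Finally, Step 2 shows that $f_{v,n}$ is strictly convex and $C^{1,\alpha}$ on $P_v$. It also shows that its gradient is a bijection $P_v\to Q$ that multiplies volume by $\kappa$. By (T4), $f_{v,n}$ is smooth in the interior of $P_v$, with Hessian determinant $\kappa$. This interior contains $\pi_v(U_v^\circ)$, which is open by invariance of domain.

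There are finitely many charts, so one exponent $\alpha$ and one bound serve for all of them. This proves **(c)** and completes the proof of the theorem. ∎

## 6. Remarks

**The dual solution beyond the open facets.** If $v\in\sigma_n$, then for $x\in\sigma_n^\circ$,
$$\Psi(Tx)-\langle v,Tx\rangle=\langle x-v,\pi_n(Tx)\rangle-\Phi(x).$$
So in the chart $\pi_n$ on $T(\sigma_n^\circ)$, the function $\Psi-\langle v,\cdot\rangle$ is the Legendre transform of $\Phi|_{\sigma_n}$, with $v$ taken as origin. It is therefore smooth, with Hessian determinant $\kappa^{-1}$. Since $T(U_v^\circ)=\tau_v^\circ$, the dual solution is smooth outside $T(\Sigma)$. This recovers the description of its singular set at the end of [DH].

**The SYZ application.** The passage from the Monge–Ampère solution to the weak metric SYZ conjecture for Delzant polytopes is due to Li; see [L2] and [AH, Corollary 1]. It applies exactly as in [DH].
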